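\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\ensuremath{\mathrm{CP}^\infty}}
\newcommand{\Hilb}{\ensuremath{\mathbf{Hilb}}}
\newcommand{\QOp}{\ensuremath{\mathbf{QOperations}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\begin{document}

\title{Complete positivity in arbitrary dimension by bending one wire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Coecke and Heunen showed that their \CP--construction, applied to
  Hilbert spaces of arbitrary dimension, yields the symmetric monoidal
  category of normal completely positive maps. We give a short,
  self-contained proof, in which one inner product and one sum of
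  nonnegative numbers replace the theorems of Stinespring and Dixmier.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \CP--construction describes mixed quantum processes in dagger
monoidal categories that need not be compact. The theorem that
justifies it, \cite[Theorem~13]{coeckeheunen}, says that $\CP(\Hilb)$
is contravariantly isomorphic, as a symmetric monoidal category, to the
category of quantum operations. Its difficulty lies in Kraus' theorem:
every normal completely positive map $\varphi \colon B(K) \to B(H)$ can
be written as $a \mapsto g^\dag(1 \otimes a)g$. The original proof gets
this from two imported results:
\begin{itemize}
\item Stinespring's theorem, in its normal version, which dilates
  $\varphi$ to a normal representation of $B(K)$;
\item Dixmier's theorem, which describes all such representations.
\end{itemize}

We use neither, and never build or decompose a representation. Although
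$\Hilb$ is not compact, a Hilbert--Schmidt map can still be bent into a
vector of a tensor product. We obtain $g$ by bending a quotient map in
this way. A single identity, equation~\eqref{eq:key} below, with an
operator $b \in B(K)$ as parameter, then shows:
\begin{itemize}
\item for $b=1$, that the bending is allowed and that $g$ is bounded;
\item for general $b$, that $g$ represents $\varphi$.
\end{itemize}

Section~\ref{sec:cp} contains this argument, and
Section~\ref{sec:monoidal} derives the isomorphism. Hilbert spaces need
not be separable, maps need not be unital or subunital, and only
definitions are taken from~\cite{coeckeheunen}. The other contribution
of that paper, an axiomatization by environment structures, is proved
there directly from the definitions, and we do not revisit it.

\paragraph{Earlier work}
The representation theorem is due to Kraus~\cite{kraus}, building on
Stinespring~\cite{stinespring}; Choi~\cite{choi} gave a direct proof in
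finite dimension. Closest to our argument are two adaptations of these
ideas, both of which complete a sesquilinear form built from the values
of the map on operators of rank one. Holevo~\cite[Section~2]{holevo}
treats channels on the trace class of separable spaces. He chooses a
basis of the completion, converts the basis vectors into bounded
operators, and sums the resulting series. Daws~\cite[Section~5]{daws}
tailors Stinespring's construction to maps on the compact operators.

Our ancillary space is this same completion, and the dilation we reach
is the usual minimal one. We claim neither as new. The saving over these
two arguments, smaller than that over~\cite{coeckeheunen}, is in how the
dilation is defined and verified. There is no predual, no basis of the
ancillary space, and no series of Kraus operators. Nor is the formula
first checked in finite rank and then extended by density, which would
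require knowing that $a \mapsto g^\dag(1 \otimes a)g$ is normal. The
computation that shows $g$ to be bounded already proves the formula for
every positive $a$.

\paragraph{Related work}
Other approaches to Kraus' theorem, all assuming separability, extend
Choi's criterion~\cite{friedland}, use Cholesky
factorization~\cite{dahya}, or split off one Kraus operator at a time
and prove convergence~\cite{lammert}. Allen and
Verdon~\cite{allenverdon} extend the \CP--construction to all von
Neumann algebras using bimodules. Tensors were already treated as
conjugate-linear maps by Murray and von Neumann~\cite{murrayvonneumann},
and the view of Hilbert--Schmidt maps as a substitute for compactness
comes from Abramsky, Blute and Panangaden~\cite{nuclear}.

\section{Complete positivity}
\label{sec:cp}

We work in the category $\Hilb$ of complex Hilbert spaces and bounded
linear maps, and leave its associators and unitors implicit. Inner
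products are linear in the second variable. A vector $k \in K$ is also
a map $\C \to K$, so $kl^\dag$ is the operator $m \mapsto \ip{l}{m}k$.
Infinite sums are limits of the nets of their finite partial sums. We
freely use that an operator $a$ is determined by the numbers
$\ip{x}{ax}$, and that the positive operators $b^\dag b$ span $B(K)$.

The \emph{ultraweak} topology on $B(K)$ is generated by the functionals
$a \mapsto \ip{s}{(1_Y \otimes a)t}$, where $Y$ is a Hilbert space and
$s,t \in Y \otimes K$. Expanding in a basis of $Y$ gives the familiar
description by square-summable sequences. A bounded net that converges
strongly also converges ultraweakly.

\begin{definition}\label{def:operation}
  A linear map $\varphi \colon B(K) \to B(H)$ is \emph{normal} if it is
  ultraweakly continuous, and \emph{completely positive} if
  $\varphi \otimes \mathrm{id} \colon B(K \otimes \C^n) \to B(H \otimes \C^n)$
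  preserves positivity for every $n$. If it is both, it is a
  \emph{quantum operation}.

  A \emph{Kraus morphism} from $H$ to $K$ is a bounded linear map
  $g \colon H \to X \otimes K$, for some \emph{ancillary} Hilbert space
  $X$. It induces the map
  \[
    \Phi_g \colon B(K) \to B(H), \qquad \Phi_g(a) = g^\dag (1_X \otimes a) g.
  \]
\end{definition}

Fix an orthonormal basis $(e_i)$ of $K$, of any cardinality. For
$b \in B(K)$, the finite partial sums of $\sum_i b^\dag e_i e_i^\dag b$
increase strongly to $b^\dag b$. So a quantum operation satisfies
\begin{equation}\label{eq:normal}
  \sum_i \ip{x}{\varphi(b^\dag e_i e_i^\dag b)x} = \ip{x}{\varphi(b^\dag b)x}
  \qquad (x \in H).
\end{equation}

Next we recall how to bend wires in $\Hilb$. A vector
$t \in X \otimes K$ gives a bounded conjugate-linear map $K \to X$,
namely $t(k) = (1 \otimes k^\dag)t$. Now $X \otimes K$ is the orthogonal
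sum of the subspaces $X \otimes e_i$, and bounded maps are determined by
their values on a basis. Hence this identifies $X \otimes K$ with the
space of \emph{all} bounded conjugate-linear maps $t \colon K \to X$
with $\sum_i \|t(e_i)\|^2 < \infty$, and that sum is the squared norm of
the vector $t$. Since $k^\dag b = (b^\dag k)^\dag$, the operator
$1 \otimes b$ acts by precomposition with $b^\dag$. Thus
\begin{equation}\label{eq:hs}
  \|(1 \otimes b)t\|^2 = \sum_i \|t(b^\dag e_i)\|^2.
\end{equation}

Write $\overline{K}$ for the conjugate space of $K$, and $\odot$ for the
algebraic tensor product. The plan is to build $X$ from
$H \odot \overline{K}$, and to redraw the canonical map
\[
  \vcenter{\hbox{\begin{tikzpicture}[scale=0.8]
    \draw (0,0) -- (0,1) node[above] {$X$};
    \draw (-0.4,0) -- (-0.4,-1) node[below] {$\vphantom{\overline{K}}H$};
    \draw (0.4,0) -- (0.4,-1) node[below] {$\overline{K}$};
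    \node[draw, fill=white, minimum width=11mm, minimum height=5mm] at (0,0) {$q$};
  \end{tikzpicture}}}
  \qquad\text{as}\qquad
  g \;=\;
  \vcenter{\hbox{\begin{tikzpicture}[scale=0.8]
    \draw (0,0) -- (0,1) node[above] {$X$};
    \draw (-0.4,0) -- (-0.4,-1) node[below] {$\vphantom{\overline{K}}H$};
    \draw (0.4,0) -- (0.4,-0.4) arc (180:360:0.4) -- (1.2,1) node[above] {$K$};
    \node[draw, fill=white, minimum width=11mm, minimum height=5mm] at (0,0) {$q$};
  \end{tikzpicture}}}
\]

\begin{theorem}[Kraus]\label{thm:kraus}
  Every quantum operation $\varphi \colon B(K) \to B(H)$ equals $\Phi_g$
  for some Kraus morphism $g$.
\end{theorem}
\begin{proof}
  Give $H \odot \overline{K}$ the sesquilinear form
  \[
    \ip{x \otimes \overline{k}}{y \otimes \overline{l}} = \ip{x}{\varphi(kl^\dag)y}.
  \]
  It is positive semidefinite. Indeed, the matrix $(k_r k_s^\dag)_{r,s}$
  is a column times its adjoint, so complete positivity gives
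  $\sum_{r,s} \ip{x_r}{\varphi(k_r k_s^\dag)x_s} \geq 0$ for finite
  families $x_r \in H$ and $k_r \in K$. Divide out the null vectors and
  complete, to get a Hilbert space $X$ with a canonical map
  $q \colon H \odot \overline{K} \to X$.

  For $x \in H$, define a conjugate-linear map $gx \colon K \to X$,
  depending linearly on $x$, by
  \[
    (gx)(k) = q(x \otimes \overline{k}).
  \]
  It is bounded, because $\|(gx)(k)\|^2 = \ip{x}{\varphi(kk^\dag)x}$ and
  $kk^\dag \leq \|k\|^2 1$. By~\eqref{eq:normal}, every $b \in B(K)$
  satisfies
  \begin{equation}\label{eq:key}
    \sum_i \|(gx)(b^\dag e_i)\|^2
    = \sum_i \ip{x}{\varphi(b^\dag e_i e_i^\dag b)x}
    = \ip{x}{\varphi(b^\dag b)x}.
  \end{equation}
  For $b=1$, this says that $gx$ is a vector of $X \otimes K$ of squared
  norm $\ip{x}{\varphi(1)x}$, so $g \colon H \to X \otimes K$ is
  bounded. For general $b$, the left-hand side is then
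  $\|(1 \otimes b)gx\|^2 = \ip{x}{\Phi_g(b^\dag b)x}$ by~\eqref{eq:hs}.
  So $\Phi_g$ and $\varphi$ agree on positive operators, and hence
  everywhere.
\end{proof}

The converse is routine.

\begin{lemma}\label{lem:converse}
  If $g$ is a Kraus morphism, then $\Phi_g$ is a quantum operation.
\end{lemma}
\begin{proof}
  Every map of the form $\Phi_g$ preserves positivity, and
  $\Phi_g \otimes \mathrm{id} = \Phi_{g \otimes 1_{\C^n}}$ is again of
  that form. Normality holds because
  \[
    \ip{s}{(1_Y \otimes \Phi_g(a))t}
    = \ip{(1_Y \otimes g)s}{(1_{Y \otimes X} \otimes a)(1_Y \otimes g)t}
  \]
  for all $s,t \in Y \otimes H$.
\end{proof}

\begin{remark}\label{rem:normal}
  Normality is also described in~\cite{coeckeheunen} as preservation of
  suprema of increasing nets of projections. We need not import the
  equivalence of the two descriptions. A bounded increasing net of
  positive operators converges strongly to its supremum, so quantum
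  operations preserve these suprema. Conversely, a completely positive
  $\varphi$ that preserves them satisfies~\eqref{eq:normal} for $b=1$.
  For other $b$, positivity alone gives~\eqref{eq:normal} with $\leq$ in
  place of $=$. The proof of Theorem~\ref{thm:kraus} therefore still
  produces $g$, and shows that $\varphi - \Phi_g$ preserves positivity
  and vanishes at $1$. As $0 \leq a \leq \|a\|1$ for positive $a$, it
  vanishes everywhere. So $\varphi = \Phi_g$, which is ultraweakly
  continuous by Lemma~\ref{lem:converse}.
\end{remark}

\section{Monoidal structure}
\label{sec:monoidal}

It remains to see that $g \mapsto \Phi_g$ makes the right
identifications and respects the categorical structure. We first spell
out the construction of~\cite{coeckeheunen} for Hilbert spaces.

\begin{definition}\label{def:cp}
  For Kraus morphisms $f$ and $g$ from $H$ to $K$, possibly with
  different ancillary spaces, write $f \sim g$ if
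  \[
    (f^\dag \otimes 1_Y)(1 \otimes h^\dag h)(f \otimes 1_Y)
    = (g^\dag \otimes 1_Y)(1 \otimes h^\dag h)(g \otimes 1_Y)
  \]
  for every $h \colon K \otimes Y \to Z$ in $\Hilb$. The category
  $\CP(\Hilb)$ consists of the following data.
  \begin{itemize}
  \item Objects are Hilbert spaces, and morphisms $H \to K$ are the
    classes $[f]$ of Kraus morphisms from $H$ to $K$.
  \item For $f \colon H \to X \otimes K$ and
    $g \colon K \to Y \otimes L$, the composite $[g] \circ [f]$ is the
    class of $g \bullet f = (1_X \otimes g)f$, with ancillary space
    $X \otimes Y$.
  \item For $f \colon H \to X \otimes K$ and
    $f' \colon H' \to X' \otimes K'$, the product $[f] \otimes [f']$ is
    the class of
    $f \boxtimes f' = (1_X \otimes \sigma_{K,X'} \otimes 1_{K'})(f \otimes f')$,
    with ancillary space $X \otimes X'$. Here $\sigma$ is the swap map.
    On objects, the product and its unit are those of $\Hilb$.
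  \item Identities, associators, unitors and swaps are the classes of
    the corresponding unitaries of $\Hilb$, with ancillary space $\C$.
  \end{itemize}
\end{definition}

That these operations respect $\sim$ will come out of the proof of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:equivalence}
  We have $f \sim g$ if and only if $\Phi_f = \Phi_g$.
\end{lemma}
\begin{proof}
  Since positive operators span, $f \sim g$ means that
  $\Phi_{f \otimes 1_Y} = \Phi_{g \otimes 1_Y}$ on $B(K \otimes Y)$ for
  every $Y$. Taking $Y = \C$ gives $\Phi_f = \Phi_g$. Conversely, for
  $c \in B(K \otimes Y)$ and $y,z \in Y$, sliding $y^\dag$ and $z$ along
  the wire $Y$ gives
  \[
    (1_H \otimes y^\dag)\, \Phi_{f \otimes 1_Y}(c)\, (1_H \otimes z)
    = \Phi_f\big( (1_K \otimes y^\dag)\, c\, (1_K \otimes z) \big).
  \]
  An operator on $H \otimes Y$ is determined by its matrix elements
  between product vectors, so $\Phi_f$ determines $\Phi_{f \otimes 1_Y}$.
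\end{proof}

Substituting the definitions, and using that $\sigma$ is natural and
unitary, gives
\begin{equation}\label{eq:structure}
  \Phi_{g \bullet f} = \Phi_f \circ \Phi_g,
  \qquad
  \Phi_{f \boxtimes f'}(a \otimes a') = \Phi_f(a) \otimes \Phi_{f'}(a').
\end{equation}

We turn to the other side of the isomorphism.

\begin{definition}\label{def:qop}
  The category $\QOp$ has Hilbert spaces as objects, and quantum
  operations $B(K) \to B(H)$ as morphisms $K \to H$. Its tensor product
  is that of $\Hilb$ on objects, and $\varphi \otimes \varphi'$ is the
  unique quantum operation sending each $a \otimes a'$ to
  $\varphi(a) \otimes \varphi'(a')$. Its associators, unitors and swaps
  are the maps $a \mapsto uau^\dag$, for the corresponding unitaries $u$
  of $\Hilb$.
\end{definition}

This structure is standard. We verify it anyway, because the existence
of $\varphi \otimes \varphi'$ is often itself deduced from Stinespring's
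theorem.

\begin{lemma}\label{lem:qop}
  Definition~\ref{def:qop} gives a symmetric monoidal category.
\end{lemma}
\begin{proof}
  The map $\varphi \otimes \varphi'$ exists by Theorem~\ref{thm:kraus},
  Lemma~\ref{lem:converse} and~\eqref{eq:structure}. For uniqueness,
  note that by~\eqref{eq:normal} a quantum operation is determined by
  its values on the operators $kk^\dag$. Being of the form $\Phi_g$, it
  is norm continuous, so a dense set of vectors $k$ suffices. If $k$ is
  a finite sum of product vectors, then $kk^\dag$ is a finite sum of
  product operators. Hence quantum operations that agree on product
  operators are equal, for any finite number of factors.

  Functoriality of $\otimes$ and naturality of the associators, unitors
  and swaps hold on product operators, and therefore hold. The coherence
  and symmetry laws are inherited from $\Hilb$, since conjugation by
  unitaries respects composition and tensor products.
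\end{proof}

\begin{theorem}[Coecke--Heunen]\label{thm:main}
  The assignments $H \mapsto H$ and $[g] \mapsto \Phi_g$ form an
  isomorphism of symmetric monoidal categories
  \[
    \CP(\Hilb) \cong \QOp^{\mathrm{op}}.
  \]
\end{theorem}
\begin{proof}
  On each homset, the assignment is well-defined and injective by
  Lemmas~\ref{lem:converse} and~\ref{lem:equivalence}, and surjective by
  Theorem~\ref{thm:kraus}. By~\eqref{eq:structure} and
  Lemma~\ref{lem:qop}, it takes $\bullet$ to composition in
  $\QOp^{\mathrm{op}}$, and $\boxtimes$ to $\otimes$. In particular,
  both operations respect $\sim$. If $u$ is an identity, associator,
  unitor or swap of $\Hilb$, then $[u]$ goes to $a \mapsto u^\dag a u$,
  which is the corresponding morphism of $\QOp^{\mathrm{op}}$. So the
  bijection matches all the data of Definition~\ref{def:cp} with those
  of $\QOp^{\mathrm{op}}$. Hence $\CP(\Hilb)$ is a symmetric monoidal
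  category, and the bijection is a strict symmetric monoidal
  isomorphism.
\end{proof}

Finally, $\Phi_g(1) = g^\dag g$. The isomorphism therefore matches
unital quantum operations with classes of isometries, and subunital ones
with classes of contractions.

\begin{thebibliography}{99}

\bibitem{nuclear}
S.~Abramsky, R.~Blute, and P.~Panangaden.
Nuclear and trace ideals in tensored $*$-categories.
\emph{Journal of Pure and Applied Algebra}, 143:3--47, 1999.

\bibitem{allenverdon}
R.~Allen and D.~Verdon.
$\mathrm{CP}^\infty$ and beyond: 2-categorical dilation theory.
arXiv:2310.15776, 2023.

\bibitem{choi}
M.-D. Choi.
Completely positive linear maps on complex matrices.
\emph{Linear Algebra and its Applications}, 10:285--290, 1975.

\bibitem{coeckeheunen}
B.~Coecke and C.~Heunen.
Pictures of complete positivity in arbitrary dimension.
\emph{Information and Computation}, 250:50--58, 2016. arXiv:1110.3055.

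\bibitem{dahya}
R.~Dahya.
The Choi--Cholesky algorithm for completely positive maps.
arXiv:2603.19444, 2026.

\bibitem{daws}
M.~Daws.
Completely positive multipliers of quantum groups.
arXiv:1107.5244, 2011.

\bibitem{friedland}
S.~Friedland.
Infinite dimensional generalizations of Choi's theorem.
arXiv:1806.06938, 2018.

\bibitem{holevo}
A.~S. Holevo.
On the Choi--Jamiolkowski correspondence in infinite dimensions.
arXiv:1004.0196, 2010.

\bibitem{kraus}
K.~Kraus.
General state changes in quantum theory.
\emph{Annals of Physics}, 64:311--335, 1971.

\bibitem{lammert}
P.~E. Lammert.
Existence of Kraus decomposition in infinite dimension via
strongly-convergent direct process tomography.
arXiv:2608.07207, 2026.

\bibitem{murrayvonneumann}
F.~J. Murray and J.~von Neumann.
On rings of operators.
\emph{Annals of Mathematics}, 37:116--229, 1936.

\bibitem{stinespring}
W.~F. Stinespring.
Positive functions on C*-algebras.
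\emph{Proceedings of the American Mathematical Society}, 6:211--216, 1955.

\end{thebibliography}

\end{document}
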